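\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\K}{\mathbb K}
\newcommand{\E}{\mathbb E}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\bz}{\mathbf z}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\avg}{avg}

\begin{document}

\title[Optimal Mixing Rates for Nilmanifold Automorphisms]{Optimal Mixing Rates for Commuting Nilmanifold Automorphisms}
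\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the exponential rate of mixing of every order for $\Z^l$-actions by ergodic automorphisms of compact nilmanifolds. The rate is an explicit piecewise linear function of the Lyapunov exponents on the maximal torus factor. The formula holds for all H\"older exponents below a threshold which does not depend on the order, and for all H\"older exponents on tori. As an application we show that in higher rank 3-mixing can be strictly slower than 2-mixing, and we find the largest possible loss at each order.
\end{abstract}

\maketitle

\section{Introduction}

An action $\alpha$ of $\Z^l$ on a probability space $(X,\mu)$ is called \emph{$(s+1)$-mixing} if for all bounded functions $f_0,\ldots,f_s$ the difference
\begin{equation}\label{eq:D}
\int_X\prod_{i=0}^s f_i(\alpha(z_i)x)\,d\mu(x)-\prod_{i=0}^s\int_X f_i\,d\mu
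\end{equation}
tends to zero with growing $\Delta(\bz):=\min_{i\ne j}\|z_i-z_j\|$. When $l\ge2$, the case $s=1$ does not imply the others, as F.~Ledrappier \cite{Led} showed. It does for actions by automorphisms of compact connected abelian groups, by a theorem of K.~Schmidt and T.~Ward \cite{SW}. A.~Gorodnik and R.~Spatzier \cite{GS} proved mixing of all orders for commuting ergodic automorphisms of nilmanifolds. For H\"older functions and $s\le 2$ they bounded \eqref{eq:D} by $O(e^{-\eta\Delta(\bz)})$, and T.~B\'enard and P.~Varj\'u \cite{BV} obtained such a bound for every $s$. In both papers $\eta$ is inherited from the equidistribution theorem of B.~Green and T.~Tao \cite{GT}, and its true value is left open. More recently Z.~J.~Wang \cite{Wang} gave explicit rates for a single automorphism, and in higher rank for sets of tuples $\bz$ of large density.

Here we compute the rate for every order and every tuple $\bz$.

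\subsection{Main results}
Let $X=G/\Lambda$ be a compact nilmanifold of positive dimension, $\mu$ its Haar probability measure, and $\g$ the Lie algebra of $G$. Let $\Aut(X)$ be the group of automorphisms of $G$ which map $\Lambda$ onto itself. Given $\alpha:\Z^l\to\Aut(X)$ and $\theta\in(0,1]$, we write $\cE_\theta(\bz)$ for the supremum of the absolute value of \eqref{eq:D} over all $\theta$-H\"older functions with $\|f_i\|_{C^\theta}\le1$.

The characters $\chi:\Z^l\to\bar\Q^\times$ which occur in the action on $\g/[\g,\g]$ fall into Galois orbits. For an orbit $\cO$ and a set $I\subset\{0,\ldots,s\}$ with $|I|\ge2$, call $(t_i)\in[0,\infty)^I$ \emph{admissible} if
\begin{equation}\label{eq:adm}
\sum_{i\in I}t_i\ \ge\ \avg_{\chi\in\cO}\ \max_{i\in I}\big(t_i+\log|\chi(z_i)|\big),
\end{equation}
where $\avg$ is the arithmetic mean. We put
$$
\Phi_{\cO,I}(\bz)=\min\Big\{\sum_{i\in I}t_i:\ (t_i)\text{ is admissible}\Big\},\qquad \Phi(\bz)=\min_{\cO,I}\Phi_{\cO,I}(\bz).
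$$
Thus $\Phi$ is found by linear programming from the Lyapunov exponents of the maximal torus factor.

\begin{theorem}\label{th:main}
Let $\alpha:\Z^l\to\Aut(X)$ be an action in which all $\alpha(z)$ with $z\neq0$ are ergodic. There is $\theta_0=\theta_0(\alpha)>0$ such that for all $\theta\in(0,\theta_0]$, $s\ge1$, $\eps>0$ and $\bz\in(\Z^l)^{s+1}$,
\begin{equation}\label{eq:main}
e^{-\theta\Phi(\bz)}\ \ll\ \cE_\theta(\bz)\ \ll\ e^{-(1-\eps)\theta\Phi(\bz)}.
\end{equation}
The implied constants depend only on $\alpha,\theta,s,\eps$.
\end{theorem}

For many actions the restriction on $\theta$ can be dropped. Define $\Phi_*\le\Phi$ in the same way as $\Phi$, but using all the characters which occur in $\g$.

\begin{theorem}\label{th:all}
For every $\theta\in(0,1]$ the lower bound in \eqref{eq:main} holds, and the upper bound holds with $\Phi_*$ in place of $\Phi$. In particular, if $\Phi_*=\Phi$, then one can take $\theta_0=1$.
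\end{theorem}

We have $\Phi_*=\Phi$ on tori, where \eqref{eq:main} already appears to be new. Another example is the Heisenberg nilmanifold over a ring of algebraic integers, with a unit $u$ acting by $(x,y,t)\mapsto(ux,uy,u^2t)$.

In general some restriction on $\theta$ is necessary. An automorphism of the three-dimensional Heisenberg nilmanifold with eigenvalues $\lambda>1$, $\lambda^{-1}$ and $1$ has $\Phi(0,n)=|n|\log\lambda$. It also has resonances of modulus $\lambda^{-1/2}$ (see \cite{Forni,BK}), so \eqref{eq:main} fails for $\theta>1/2$. It is natural to ask whether $\theta_0=1/2$ always works. We do not prove this, and the value given by our argument is much smaller. As in \cite{BV}, the constant in the upper bound is ineffective.

\vspace{0.2cm}

Theorem \ref{th:main} determines the best exponent in the theorems of \cite{GS} and \cite{BV}. Let $\eta_s(\theta)$ be the supremum of those $\eta$ for which $\cE_\theta(\bz)\ll e^{-\eta\Delta(\bz)}$ on $(\Z^l)^{s+1}$. Let $\kappa_s$ be the infimum of $\Phi(\bz)/\Delta(\bz)$ over $(s+1)$-tuples of distinct points.

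\begin{corollary}\label{cor}
In the setting of Theorem \ref{th:main}, $\eta_s(\theta)=\theta\kappa_s$ for all $s\ge1$ and $\theta\le\theta_0$. The sequence $\kappa_s$ is nonincreasing and eventually constant, and
\begin{equation}\label{eq:kappa}
\frac{s+1}{2s}\,\kappa_1\le\kappa_s\le\kappa_1 .
\end{equation}
The right inequality is an equality when $l=1$. For every $s\ge2$ the left inequality is an equality for some $\Z^s$-action on the $(s+1)$-torus and some norm on $\Z^s$.
\end{corollary}

For instance, the units of a totally real cubic field act on the 3-torus with $\eta_2=\frac34\eta_1$ in a suitable norm.

\subsection{Noncommuting automorphisms}
The main step holds for arbitrary $\alpha_0,\ldots,\alpha_s\in\Aut(X)$, with no commutativity or ergodicity. Define $\cE_\theta$ as before, with $\alpha_i$ in place of $\alpha(z_i)$. A \emph{relation} is a nonzero tuple $(a_0,\ldots,a_s)$ of characters of the maximal torus factor such that $\sum_i a_i\circ\alpha_i=0$. Put $\br a=\max(1,\|a\|)$, and let $Z$ be the minimum of $\prod_i\br{a_i}$ over all relations. This is the Zaremba index of the lattice of relations.

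\begin{theorem}\label{th:torus}
For all $k,s\ge1$ there is $\theta(k,s)>0$ with the following property. If $X$ has step at most $k$ and $0<\theta\le\theta(k,s)$, then for all $\alpha_0,\ldots,\alpha_s\in\Aut(X)$,
$$
Z^{-\theta}\ll\cE_\theta\ll Z^{-\theta}(\log 2Z)^{s+3}.
$$
The implied constants depend only on $X,s,\theta$.
\end{theorem}

The theorem of Green and Tao alone gives $\cE_\theta\ll Z^{-c\theta}$ with a small $c>0$. To reach $c=1$ we need an estimate which, for functions oscillating at frequencies $Q_i$, saves a power of $Z/\prod_iQ_i$ with no further loss in the $Q_i$. This is done in Section \ref{sec:fixed}. In Section \ref{sec:dioph} we show that $\log Z$ is asymptotic to $\Phi(\bz)$ for commuting automorphisms. Since our $\theta(k,s)$ tends to zero with $s$, a separate argument is needed for large orders. It is given in Section \ref{sec:high}.

\section{Mixing of a fixed order}\label{sec:fixed}

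This section contains the proof of Theorem \ref{th:torus}. After fixing notation, we prove a decay estimate for matrix coefficients in Section \ref{sec:decay}. It is used in Section \ref{sec:indep} to obtain an independence criterion which is uniform over all nilmanifolds of given step and dimension. The theorem is deduced in Section \ref{sec:proof-torus}.

\subsection{Notation}
Let $D=\dim G$, and let $G=G_1\supset G_2\supset\cdots$ be the lower central series, with Lie algebras $\g_r$. Step at most $k$ means $\g_{k+1}=0$. We fix a Euclidean norm on $\g$ with $\|[u,v]\|\le\|u\|\|v\|$. A connected closed subgroup $H$ is \emph{rational} if $H\cap\Lambda$ is cocompact in $H$. Then $\nu_H$ denotes the Haar probability measure on $H\Lambda/\Lambda$.

The characters of the torus $T_r=G_r/G_{r+1}(\Lambda\cap G_r)$ form a lattice $\hat T_r$ of linear forms on $\g_r/\g_{r+1}$. The elements of $\hat T_1$ are called \emph{horizontal}. We write $gf(x)=f(g^{-1}x)$ and $\partial_vf=\frac{d}{dt}\big|_{t=0}\exp(tv)f$.

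Let $\E_r$ be the average over $G_r$-orbits. It commutes with $G$ and $\Aut(X)$, and $\E_1f=\int f\,d\mu$, $\E_{k+1}f=f$. The torus $T_r$ acts centrally on $G/G_{r+1}\Lambda$, so $\E_{r+1}f=\sum_{m\in\hat T_r}f_m$, where $f_m$ transforms by the character $m$ and $f_0=\E_rf$. Integration by parts gives
\begin{equation}\label{eq:vert}
\|f_m\|_{C^j}\ll\br m^{-p}\|f\|_{C^{j+p}},\qquad \sum_m\|f_m\|_{C^j}\ll\|f\|_{C^{j+D+1}}.
\end{equation}

By mollifying at scales $1/Q$, a function with $\|f\|_{C^\theta}\le1$ can be written as
\begin{equation}\label{eq:LP}
f=\sum_{Q=1,2,4,\ldots}Q^{-\theta}f^Q,\qquad \|f^Q\|_{C^j}\ll_jQ^j\quad(j\ge0).
\end{equation}
If $f$ has integral zero, so does each $f^Q$. For dyadic $Q_0,\ldots,Q_s$ we always write $P=\prod_iQ_i$. Grouping the terms by the value of $P$, we see that for $0<\theta\le c$ and $Z\ge1$,
\begin{equation}\label{eq:sum}
\sum_{Q_0,\ldots,Q_s}P^{-\theta}\min\big(1,(P/Z)^c\big)\ll Z^{-\theta}(\log2Z)^{s+1}.
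\end{equation}

\subsection{Decay along one-parameter subgroups}\label{sec:decay}
The next lemma is a quantitative form of the Mautner phenomenon. Its proof uses the regularity of polynomial images of smooth measures, in the manner of F.~Ricci and E.~Stein \cite{RS}.

\begin{lemma}\label{l:decay}
Let $G$ have step at most $k$ and $w,y_1,\ldots,y_k\in\g$. Let $v$ be an iterated bracket of these vectors in which $w$ and at least one $y_a$ occur. Suppose that $F_0\in C^\infty(X)$, $F=\partial_vF_0$, and that $F_0$, $F$ and all $\partial_{y_a}F$ have $L^2$-norm at most $1$. Then for $L\ge1$,
$$
\frac1L\int_{-L}^L|\langle\exp(tw)F,F\rangle|\,dt\ll L^{-c},
$$
where $c>0$ and the implied constant depend only on $k$.
\end{lemma}

\begin{proof}
Consider the free $k$-step nilpotent Lie algebra on generators $W,U_1,\ldots,U_k$. Let $\n$ be the ideal generated by the $U_a$, and $N=\exp\n$. Put $\eps=L^{-1/2k}$, and let $\varphi$ be the homomorphism with $W\mapsto Lw$ and $U_a\mapsto\eps y_a$. The bracket $V\in\n$ which corresponds to $v$ may be assumed to have length at most $k$. Then $\varphi(V)=\lambda v$ with $\lambda\ge L^{1/2}$.

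Fix a smooth even probability density $\rho$ of compact support which is positive on $[-1,1]$. We use the same letter for its tensor powers. Define
$$
A=\int\rho(\xi)\exp\Big(\eps\sum_a\xi_ay_a\Big)d\xi,\qquad S=\int\rho(t)\exp(-tLw)A^2\exp(tLw)\,dt.
$$
These are self-adjoint contractions of $L^2(X)$, and $S\ge0$. Since $\|AF-F\|_2\ll\eps$, we have $|\langle gF,F\rangle|\le\|AgF\|_2+O(\eps)$ for all $g$. So the average in the lemma is $\ll\langle SF,F\rangle^{1/2}+\eps$.

We have $S^r=\int\rho(p)\varphi(\Psi_r(p))\,dp$. Here $\Psi_r$ is the polynomial map into $N$ given by the product of $r$ copies, in independent variables, of
$$
\exp(-tW)\exp\Big(\sum_a\xi_aU_a\Big)\exp\Big(\sum_a\xi_a'U_a\Big)\exp(tW).
$$
The Zariski closures of the images of the $\Psi_r$ are irreducible and increase, so they stabilise at a subgroup. Its Lie algebra contains all $\Ad(\exp tW)U_a$, and these generate $\n$. Hence for some $r=r(k)$ the Jacobian matrix of $\Psi_r$ has a nonzero minor $J$ of order $\dim\n$. By Cramer's rule there is a polynomial vector field $\Xi$ such that $D\Psi_r$ maps $J^{-1}\Xi$ to the left invariant field $V$. Thus
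$$
\varphi(\Psi_r(p))F=\lambda^{-1}J(p)^{-1}\,\Xi\big(\varphi(\Psi_r(p))F_0\big).
$$
Split $\rho$ smoothly into a part supported in $\{|J|\le2\eta\}$ and a part supported in $\{|J|\ge\eta\}$, using a cutoff function of $J/\eta$. The first part has mass $O(\eta^{c_1})$ with $c_1=c_1(k)>0$, because $J$ is a fixed nonzero polynomial. In the second part we integrate by parts. This gives $\|S^rF\|_2\ll\eta^{c_1}+\lambda^{-1}\eta^{-2}$. Now take $\eta=L^{-1/8}$, and note that $\langle SF,F\rangle\le\langle S^rF,F\rangle^{1/r}$ by the spectral theorem.
\end{proof}

\subsection{A criterion for independence}\label{sec:indep}
For a finite set $Y\subset\g$ put
$$
\|F\|_Y=\|F\|_\infty+\max_{y\in Y}\|\partial_yF\|_\infty .
$$
We call $Y$ \emph{$M$-controlled} if the convex hull of $\pm Y$ lies between the balls of radii $M^{-1}$ and $M$. We call $(Y_0,\ldots,Y_s)$ \emph{$K$-free} if horizontal characters $a_i$ satisfying
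$$
a_0+\cdots+a_s=0,\qquad |a_i(y)|\le K\quad\text{for all $i$ and $y\in Y_i$},
$$
must all vanish. This property survives enlarging the sets or omitting some of them.

\begin{proposition}\label{p:indep}
For $k\ge1$ and $s\ge0$ there is $c=c(k,s)\in(0,\frac12]$ such that the following holds. Let $X$ be any nilmanifold of step at most $k$, and $K,M\ge2$. Let $(Y_0,\ldots,Y_s)$ be a $K$-free tuple of $M$-controlled sets with at most $q$ elements each. Then for smooth $F_0,\ldots,F_s$,
$$
\Big|\int\prod_iF_i\,d\mu-\prod_i\int F_i\,d\mu\Big|\ll K^{-c}(\log M)^2\prod_i\|F_i\|_{Y_i}.
$$
The implied constant depends only on $k,s,q$.
\end{proposition}

\begin{proof}
We use induction on $s$, the case $s=0$ being trivial. Let $s\ge1$, $c'=c(k,s-1)$ and $L=K^{c'/2ks}$. We may assume that $K$ is large and $\|F_i\|_{Y_i}\le1$. A quantity is called \emph{negligible} if it is $O(K^{-c}(\log M)^2)$ for some $c>0$ depending only on $k,s$.

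\smallskip
\emph{Step 1: gaining regularity along commutators.} Fix $j$ and $w\in Y_j$. We claim that, with a negligible change in $\int\prod F_i$, the $F_i$ can be replaced by functions which have the same integrals and bounded norms with respect to the sets
$$
Y_i\cup L^{-2}[w,Y_i].
$$

For each $i$ take the free $k$-step nilpotent Lie algebra on generators $W$ and $U_y$, $y\in Y_i$. Let $\n$ now be the ideal spanned by the brackets which involve both $W$ and some $U_y$. Choose a basis $(V_a)$ of $\n$ among these brackets, and put $N=\exp\n$. Let $\varphi_\tau$ be the homomorphism with $W\mapsto\tau w$ and $U_y\mapsto y$. For $\psi\in C_c^\infty(N)$ set
$$
P_\tau(\psi)F_i=\int_N\psi(u)\,\varphi_\tau(u)F_i\,du.
$$
For $V\in\n$ and $y\in Y_i$ we have
\begin{equation}\label{eq:deriv}
\partial_{\varphi_\tau(V)}P_\tau(\psi)=P_\tau(\psi'),\qquad
\partial_yP_\tau(\psi)=P_\tau(\psi)\partial_y+P_\tau(\psi''),
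\end{equation}
where $\psi',\psi''\in C_c^\infty(N)$ depend only on $\psi$ and on $V$ or $U_y$. The second formula holds because conjugation by $\exp(tU_y)$ preserves $N$ and its Haar measure. Put $g_t=\exp(t\tau w)$. The difference $\Ad(g_{-t})y-y$ is the image under $\varphi_\tau$ of a fixed $\n$-valued polynomial in $t$ of degree less than $k$. Therefore
\begin{equation}\label{eq:growth}
\|g_tP_\tau(\psi)F_i\|_{Y_i}\ll_\psi(1+|t|)^k .
\end{equation}

Fix a probability density $\psi_0\in C_c^\infty(N)$, and let $F_i^\tau=P_\tau(\psi_0)F_i$. By \eqref{eq:deriv}, the functions $F_i^\tau$ with $\tau=L^{-2}$ have the required regularity. For $\tau_0=(MK)^{-k-1}$ we have $\|F_i^{\tau_0}-F_i\|_\infty\ll\tau_0M^{k+1}\le K^{-1}$. The interval $[\tau_0,L^{-2}]$ has length $O(\log M\log K)$ for the measure $d\tau/\tau$. So the claim follows once we show that on this interval
\begin{equation}\label{eq:goal}
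\tau\frac d{d\tau}\int\prod_iF_i^\tau\,d\mu\ll K^{-c}\log M .
\end{equation}

The automorphisms which rescale $W$ are generated on $N$ by a vector field $\sum_ap_aV_a$. Here the $V_a$ are viewed as right invariant fields and the $p_a$ are polynomials. Hence
$$
\tau\frac d{d\tau}F_i^\tau=\sum_a\partial_{\varphi_\tau(V_a)}P_\tau(p_a\psi_0)F_i .
$$
So the left side of \eqref{eq:goal} is a sum of boundedly many integrals $\int\prod_nh_n$, in which one factor $h_i$ is a term of the last sum and $h_n=F_n^\tau$ for $n\ne i$. By \eqref{eq:deriv}, every $h_n$ is of the form $P_\tau(\psi)F_n$, and so satisfies \eqref{eq:growth}. Lemma \ref{l:decay}, applied with $\tau w$ in place of $w$, gives
\begin{equation}\label{eq:escape}
\frac1L\int_{-L}^L|\langle g_th_i,h_i\rangle|\,dt\ll L^{-c_0},\qquad c_0=c_0(k)\in(0,1].
\end{equation}
On the other hand, since $w\in Y_j$ and $\tau\le L^{-2}$,
\begin{equation}\label{eq:inv}
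\|g_th_j-h_j\|_\infty\ll L^{-1}\qquad\text{for }|t|\le L.
\end{equation}

If $i=j$, these two estimates give $\|h_i\|_2^2\ll L^{-c_0}$, which is enough. If $i\ne j$, we eliminate $h_j$ by averaging along the flow, as in \cite{BEG}. By the invariance of $\mu$, \eqref{eq:inv} and the Cauchy--Schwarz inequality,
\begin{align*}
\Big|\int\prod_nh_n\,d\mu\Big|^2&\ll L^{-2}+\Big\|\frac1L\int_0^L\prod_{n\ne j}g_th_n\,dt\Big\|_2^2\\
&\ll L^{-2}+\frac1L\int_{-L}^L\Big|\int\prod_{n\ne j}(g_th_n)\bar h_n\,d\mu\Big|\,dt.
\end{align*}
The inner integral involves only $s$ functions. By induction and \eqref{eq:growth} it equals
$$
\prod_{n\ne j}\langle g_th_n,h_n\rangle+O\big(L^{ks}K^{-c'}(\log M)^2\big).
$$
Since $L^{ks}=K^{c'/2}$, \eqref{eq:escape} now gives \eqref{eq:goal}. The claim is proved.

The enlarged sets are $K$-free and $O(M^2)$-controlled, so the claim can be applied again. We apply it to each $w$ in the original set $Y_0\cup Y_1$ in turn, and perform $k-1$ such rounds. Afterwards
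\begin{equation}\label{eq:regular}
\|\partial_vF_i\|_\infty\ll L^{2k}\le K^{1/2}
\end{equation}
for every bracket $v=[w_1,[\ldots,[w_{r-1},y]]]$ with $1\le r\le k$, $w_a\in Y_0\cup Y_1$ and $y\in Y_i$. From now on the $Y_i$ denote the original sets.

\smallskip
\emph{Step 2: descending the central series.} It suffices to show that for $1\le r\le k$,
\begin{equation}\label{eq:descent}
\int\prod_i\E_{r+1}F_i\,d\mu=\int\prod_i\E_rF_i\,d\mu+O(K^{-1/2}).
\end{equation}
Fix a Schwartz function $\zeta$ on $\R$ with integral $1$ and Fourier transform supported in $[-1,1]$. Apply to $\E_{r+1}F_i$ the operators $\int\zeta(t)\exp(tv/K)\,dt$, for all brackets $v$ of length $r$ in \eqref{eq:regular}. This changes the function by $O(K^{-1/2})$ and keeps its component $\E_rF_i$. The result involves only characters $m_i\in\hat T_r$ with $|m_i(v)|\le K$ for all these $v$. A tuple $(m_i)$ contributes to the integral only if $\sum m_i=0$. So we must show that such a tuple is zero.

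By $K$-freeness, no nonzero horizontal character is bounded by $K$ on $Y_0\cup Y_1$. By Mahler's transference theorem, $\g/\g_2$ is therefore spanned by vectors $\lambda\in\log\Lambda$ which lie, modulo $\g_2$, in $O(K^{-1})$ times the convex hull of $\pm(Y_0\cup Y_1)$. For any $r-1$ such vectors put
$$
a_i(y)=m_i\big([\lambda_1,[\ldots,[\lambda_{r-1},y]]]\big).
$$
These are horizontal characters, because commutators of elements of $\Lambda$ lie in $\Lambda$. They sum to zero, and $|a_i(y)|\le O(K^{-1})^{r-1}K\le K$ on $Y_i$. Hence all $a_i$ vanish. Since the brackets above span $\g_r/\g_{r+1}$, all $m_i$ vanish.
\end{proof}

\subsection{Proof of Theorem \ref{th:torus}}\label{sec:proof-torus}
We need one more lemma, which serves only to control the factor $\log M$. Say that a rational subgroup has \emph{height at most $M$} if its Lie algebra is spanned by elements of $\log\Lambda$ of norm at most $M$.

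\begin{lemma}\label{l:height}
For every rational subgroup $H$ and $M\ge2$ there is a rational subgroup $H'\supset H$ of height at most $M^{O_X(1)}$ such that $|\nu_H(f)-\nu_{H'}(f)|\le M^{-1}\|f\|_{C^1}$ for all smooth $f$.
\end{lemma}

\begin{proof}
We use the following case of \cite[Th.~1.16]{GT}. Suppose that a nilmanifold has a $\delta^{-1}$-rational Mal'cev basis, and that $\nu_H$ differs from its Haar measure by more than $\delta$ on a function of Lipschitz norm $1$. Then $H$ is annihilated by a nonzero horizontal character of size $O(\delta^{-O(1)})$, with constants depending only on the dimension and the degree of the filtration. This is obtained by letting the length tend to infinity for a linear sequence which equidistributes with respect to $\nu_H$; compare \cite[Sec.~2]{BV}.

Start with $H'=G$. Suppose that $H'\supset H$ has height at most $M'\ge M$ and the required estimate fails. By \cite[Prop.~A.10, Lem.~A.17]{GT}, $H'/(H'\cap\Lambda)$ has a Mal'cev basis of rationality $M'^{O(1)}$ relative to a fixed basis of $\g$, and its metric is comparable with that of $X$ up to a factor $M'^{O(1)}$. So the quoted result puts $H$ in a subgroup of $H'$ of codimension one and height $M'^{O(1)}$. This can happen at most $D$ times.
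\end{proof}

If $(a_i)$ is a relation, the functions $f_i=e^{2\pi ia_i}$ have correlation $1$, one of them has integral zero, and $\|f_i\|_{C^\theta}\ll\br{a_i}^\theta$. Therefore
\begin{equation}\label{eq:lower}
\cE_\theta\gg Z^{-\theta}\qquad\text{for every }\theta\in(0,1].
\end{equation}

For the upper bound, expand each $f_i$ by \eqref{eq:LP}. Let $\cD$ be the difference \eqref{eq:D} formed with the functions $f_i^{Q_i}$. By \eqref{eq:sum} it is enough to prove that
\begin{equation}\label{eq:piece}
\cD\ll\min\big(1,(P/Z)^{c/(s+1)}\big)(\log2Z)^2,\qquad c=c(k,s),
\end{equation}
and then to take $\theta(k,s)=c/(s+1)$. Put $K=(2D)^{-1}(Z/P)^{1/(s+1)}$. We may assume that $K\ge2$.

The correlation is the integral of $\bigotimes_if_i^{Q_i}$ against $\nu_H$, where
$$
H=\{(\alpha_0(g),\ldots,\alpha_s(g)):g\in G\}\subset G^{s+1}.
$$
By Lemma \ref{l:height} we may replace $H$ by a group $H'\supset H$ of height $Z^{O(1)}$, with an error $O(Z^{-1})$. Let $\Lambda'=H'\cap\Lambda^{s+1}$ and $X'=H'/\Lambda'$. Since $H'\supset H$, the coordinate projections $p_i$ map $H'$ onto $G$ and $\Lambda'$ onto $\Lambda$.

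Let $Y_i$ be a basis of the Lie algebra of $H'$ consisting of
\begin{itemize}
\item lifts under $Dp_i$ of the vectors $e/Q_i$, where $e$ runs over an orthonormal basis of $\g$;
\item a basis of $\ker Dp_i$ formed by vectors $Z\log\gamma$ with $\gamma\in\Lambda'$.
\end{itemize}
By Cramer's rule these can be chosen so that $Y_i$ is $Z^{O(1)}$-controlled. Clearly $\|f_i^{Q_i}\circ p_i\|_{Y_i}\ll1$.

We check that $(Y_i)$ is $K$-free on $X'$. Let $a_i$ be horizontal characters of $X'$, bounded by $K$ on $Y_i$ and with sum zero. Since $K<Z$, the integers $a_i(\log\gamma)$ vanish. So $a_i=b_i\circ Dp_i$, where $b_i$ is a horizontal character of $X$ and $\br{b_i}\le DKQ_i$. Restriction to $H$ gives $\sum b_i\circ\alpha_i=0$. As $\prod\br{b_i}<Z$, all $b_i$ vanish. Proposition \ref{p:indep} applied to $X'$ now gives \eqref{eq:piece}. \qed

\section{Diophantine estimates}\label{sec:dioph}

We return to a $\Z^l$-action $\alpha$ as in Theorem \ref{th:main}. We first compare $\Phi$ with the distances between the $z_i$. Then we evaluate $Z$ and prove Theorem \ref{th:all}.

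\subsection{Estimates on Lyapunov exponents}
All values $\chi(z)$ are algebraic units, so $\avg_{\chi\in\cO}\log|\chi(z)|=0$. For an orbit $\cO$ occurring in $\g/\g_2$, ergodicity implies that $\max_{\chi\in\cO}\log|\chi(z)|\ge c\|z\|$ with a fixed $c>0$; see \cite[Lem.~2.1]{GS}. Write $\diam I=\max_{i,j\in I}\|z_i-z_j\|$.

\begin{lemma}\label{l:diam}
There are $c,C>0$, depending only on $\alpha$, such that for every orbit $\cO$ in $\g/\g_2$,
$$
c\,|I|^{1/l}\min_{i\ne j\in I}\|z_i-z_j\|\le\Phi_{\cO,I}(\bz)\le C\diam I .
$$
In particular, $\Phi(\bz)\le C\Delta(\bz)$.
\end{lemma}

\begin{proof}
If $(t_i)$ is admissible, then for all $i,j\in I$,
\begin{equation}\label{eq:plus}
\sum_{n\in I}t_n\ge\avg_\chi\max\big(\log|\chi(z_i)|,\log|\chi(z_j)|\big)=\avg_\chi\log^+|\chi(z_i-z_j)|.
\end{equation}
So $\Phi_{\cO,I}\gg\diam I$, and a packing argument gives the lower bound. For the upper bound take all $t_i$ equal to $\max_{\chi,j,n}\log|\chi(z_j-z_n)|/(|I|-1)$.
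\end{proof}

\subsection{The size of relations}
Every irreducible subquotient of the $\Z^l$-module $\hat T_r\otimes\Q$ is a number field $\K$, on which $z$ acts as multiplication by a unit $u(z)$. The characters $\sigma\circ u$, where $\sigma$ runs over the complex embeddings of $\K$, form a Galois orbit $\cO$. All orbits in $\g_r/\g_{r+1}$ arise in this way. Since the action is commutative, each such $\K$ also occurs as a submodule.

We use a consequence of the Subspace Theorem due to J.-H.~Evertse \cite{Eve}; see \cite[Th.~6.1.1]{EG}. If nonzero integers $x_1,\ldots,x_n$ of $\K$ have sum zero and no proper subsum vanishes, then
\begin{equation}\label{eq:evertse}
\prod_\sigma\max_i|\sigma x_i|\ll_{\K,n,\eps}\prod_i|N_{\K/\Q}(x_i)|^{1+\eps}.
\end{equation}
The following lemma is a weighted version of the results of \cite[Sec.~3]{BV}, which concern the largest coefficient of a relation.

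\begin{lemma}\label{l:field}
Consider the equation $\sum_{i\in I}b_iu(z_i)=0$ in integers $b_i$ of $\K$.
\begin{enumerate}
\item[(i)] If $(t_i)$ is admissible, there is a nonzero solution with $|\sigma b_i|\ll e^{t_i}$ for all $\sigma$ and $i$.
\item[(ii)] If a solution has no vanishing proper subsum and $|\sigma b_i|\le e^{t_i}$ for all $\sigma$ and $i$, where $t_i\ge0$, then $\sum t_i\ge(1-\eps)\Phi_{\cO,I}(\bz)-O_\eps(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $x_i=b_iu(z_i)$ and $\xi_{i,\sigma}=e^{t_i}|\sigma u(z_i)|$. Then
$$
\Theta:=\prod_\sigma\frac{\prod_i\xi_{i,\sigma}}{\max_i\xi_{i,\sigma}}=e^{[\K:\Q]\beta},
$$
where $\beta$ is the left side of \eqref{eq:adm} minus the right side.

(i) The integral tuples $(x_i)$ with sum zero form a fixed lattice. In its real span, the convex body $\{|\sigma x_i|\le C\xi_{i,\sigma}\}$ has volume comparable to $C^{(|I|-1)[\K:\Q]}\Theta$. Indeed, at each place we may eliminate the coordinate with the largest bound. Since $\Theta\ge1$, Minkowski's theorem applies for a fixed large $C$.

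(ii) The quantity $\Theta$ is nondecreasing in each $\xi_{i,\sigma}$, and $|\sigma x_i|\le\xi_{i,\sigma}$. So \eqref{eq:evertse} gives $\Theta\gg\prod_i|N_{\K/\Q}(b_i)|^{-\eps}$, whence $\beta\ge-\eps\sum t_i-O(1)$. Adding $h$ to every $t_i$ increases $\beta$ by $(|I|-1)h$, and $\sum t_i$ by at most twice as much. Hence $\Phi_{\cO,I}\le(1+2\eps)\sum t_i+O(1)$.
\end{proof}

Let $Z_r(\bz)$ be defined like $Z$, using characters of $T_r$ and the automorphisms $\alpha(z_i)$. Let $\Phi_r$ be defined like $\Phi$, using the orbits in $\g_r/\g_{r+1}$. Thus $Z_1=Z$, $\Phi_1=\Phi$ and $\min_r\Phi_r=\Phi_*$, the minimum being taken over the nontrivial $T_r$.

\begin{proposition}\label{p:Z}
Let $a_i\in\hat T_r$, not all zero, satisfy $\sum a_i\circ\alpha(z_i)=0$. Then there are an orbit $\cO$ in $\g_r/\g_{r+1}$ and a set $I\subset\{i:a_i\ne0\}$ with
$$
\prod_{i\in I}\br{a_i}\gg_\eps e^{(1-\eps)\Phi_{\cO,I}(\bz)}.
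$$
Moreover, $e^{(1-\eps)\Phi_r(\bz)}\ll_\eps Z_r(\bz)\ll e^{\Phi_r(\bz)}$.
\end{proposition}

\begin{proof}
In a fixed composition series of $\hat T_r\otimes\Q$, take the smallest term containing all the $a_i$. Project the $a_i$ to its irreducible quotient $\K$ and clear a fixed denominator. We obtain integers $b_i$, not all zero, with $|\sigma b_i|\ll\|a_i\|$ and $\sum b_iu(z_i)=0$. Lemma \ref{l:field}(ii), applied to a minimal vanishing subsum of nonzero terms, gives the first assertion and the lower bound for $Z_r$. For the upper bound, embed the integers of $\K$ equivariantly in $\hat T_r$ and apply Lemma \ref{l:field}(i).
\end{proof}

\subsection{Proof of Theorem \ref{th:all}}
The lower bound follows from \eqref{eq:lower} and Proposition \ref{p:Z}. For the upper bound let $Z_*=\min_rZ_r$ and $K=Z_*^{\eps/(s+1)}$. Consider a term of the expansion \eqref{eq:LP} with $P<Z_*^{1-\eps}$. Remove from $\E_{r+1}f_i^{Q_i}$ all components with $\|m\|>KQ_i$. By \eqref{eq:vert} the error is $O_p(Q_i^DK^{D-p})$ for every $p>D$, and hence $O(Z_*^{-1})$. The remaining tuples have $\prod\br{m_i}<Z_r$, so only the zero tuple contributes to the correlation. Thus passing from $\E_{r+1}$ to $\E_r$ changes the correlation by $O(Z_*^{-1})$. Summing over $r$ gives $\cD\ll Z_*^{-1}$. By \eqref{eq:sum},
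$$
\cE_\theta\ll Z_*^{-(1-\eps)\theta}(\log2Z_*)^{s+1},
$$
and Proposition \ref{p:Z} completes the proof. \qed

\section{Higher order mixing}\label{sec:high}

We now show that a correlation of sufficiently many functions of integral zero decays faster than any prescribed exponential in $\Delta(\bz)$. Sections \ref{sec:iso} and \ref{sec:prod} give an equidistribution theorem on $X^n$ whose exponents improve with $n$. We apply it in Section \ref{sec:many} and prove Theorem \ref{th:main} in Section \ref{sec:proof-main}. Throughout this section, implied constants may depend on the number of functions, but the constants $c,C,r$ do not.

\subsection{Isotropic subspaces}\label{sec:iso}

\begin{lemma}\label{l:iso}
Let $E\subset(\R^d)^n$ be a rational subspace, and let $w\in E$ lie in no proper rational subspace of $E$. Let $\omega=\bigoplus\omega_i$, where the $\omega_i$ are integral alternating forms on $\R^d$ with $\prod\br{\omega_i}\le\delta^{-1}$, and suppose that $J=\{i:\omega_i\ne0\}$ is nonempty. Write $tw=\epsilon(t)+\lambda(t)$ measurably, with $\lambda(t)\in\Z^{dn}$ and $\|\epsilon(t)\|\ll1$. Assume that the linear form $\omega(\lambda(t),\cdot)|_E$ is the same for all $t$ in a set $\mathcal T\subset[0,\infty)$ of upper density at least $\delta$. Then $E^\perp$ contains at least $|J|/2$ linearly independent integer vectors of norm $O(\delta^{-2(d+1)/|J|})$.
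\end{lemma}

\begin{proof}
Since $\mathcal T$ is unbounded, $\omega(w,E)=0$. The radical of $\omega|_E$ is rational, so $\omega(E,E)=0$. Divide the range of $\epsilon$ into $O(\delta^{-d})$ boxes whose sides in the $i$-th factor are a small multiple of $\br{\omega_i}^{-1}$. Shrinking $\mathcal T$ to a set of upper density $\gg\delta^{d+1}$, we may assume that $|\omega(e,e')|<1$ for any two differences $e,e'$ of values of $\epsilon$ on $\mathcal T$.

Let $U$ be spanned by $E$ and the differences $\lambda(t)-\lambda(t')$ with $t,t'\in\mathcal T$. These differences are $\omega$-orthogonal to $E$, and are congruent to $\epsilon(t')-\epsilon(t)$ modulo $E$. So $\omega$ takes on any two of them an integer value of modulus less than $1$. Thus $U$ is isotropic, and its codimension $p$ is at least $\frac12\operatorname{rank}\omega\ge|J|$.

Let $V$ be the volume of the torus $E/(E\cap\Z^{dn})$. If $\lambda(t)$ is prescribed modulo $E$, then $tw$ is confined to the image in this torus of a ball of bounded radius. By equidistribution, such $t$ have upper density $O(V^{-1})$. Hence $\lambda(t)$, $t\in\mathcal T$, takes $\gg\delta^{d+1}V$ values modulo $E$. So the image of $U\cap\Z^{dn}$ in $U/E$ has $\gg\delta^{d+1}V$ points of bounded norm, and these points span $U/E$. Its covolume is therefore $O(\delta^{-d-1}V^{-1})$. Consequently $U\cap\Z^{dn}$, and with it $U^\perp\cap\Z^{dn}$, has covolume $O(\delta^{-d-1})$. The $p$ successive minima of the latter lattice are at least $1$. By Minkowski's second theorem, at least half of them are $O(\delta^{-2(d+1)/p})$.
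\end{proof}

\subsection{Equidistribution in products}\label{sec:prod}
The next proof uses the differencing construction of \cite{GT}. The idea of producing many horizontal characters at once, rather than a single one, is due to J.~Leng \cite{Leng}.

\begin{proposition}\label{p:prod}
Let $X$ have step at most $k$, where $k\ge2$. There are $c,C,r>0$, depending only on $X$ and $k$, with the following property. Let $H\subset G^n$ be a rational subgroup with Lie algebra $\h$. Let $f_1,\ldots,f_n$ be smooth functions with $\|f_i\|_{C^r}\le1$ which transform under $G_k$ by characters $m_i$, and suppose that $I=\{i:m_i\ne0\}$ is nonempty. If $|\nu_H(\bigotimes f_i)|\ge\delta>0$, then there are at least $c|I|$ linearly independent tuples $(a_i)_{i\in I}$ of horizontal characters, of norm $O(\delta^{-C/|I|})$, such that $\sum_{i\in I}a_i(x_i)=0$ for all $x\in\h$.
\end{proposition}

\begin{proof}
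We argue by induction on $k$. By \eqref{eq:vert}, at the cost of $D+1$ derivatives and a constant factor in $\delta$, we may assume that each $f_i$ with $i\notin I$ transforms by a character of $T_{k-1}$. Put $F=\bigotimes f_i$.

By L.~Green's theorem \cite{AGH} there is $w\in\h$ such that $\exp(tw)$ is ergodic for $\nu_H$. Its image in $(\g/\g_2)^n$ lies in no proper rational subspace of the image of $\h$. By the mean ergodic theorem,
\begin{equation}\label{eq:vdc}
\Big|\int F(\exp(tw)x)\overline{F(x)}\,d\nu_H(x)\Big|\ge\delta^2/2
\end{equation}
for all $t$ in a set $\mathcal T$ of upper density at least $\delta^2/2$. Write $\exp(tw)=\epsilon(t)\lambda(t)$, with $\lambda(t)\in\Lambda^n$ and $\epsilon(t)$ in a bounded fundamental domain.

Let $G^\square=\{(g,g')\in G^2:g'g^{-1}\in G_2\}$. The $j$-th term of its lower central series is $G_j^{\rm diag}\cdot(\{e\}\times G_{j+1})$. So $\tilde G=G^\square/G_k^{\rm diag}$ has step at most $k-1$. The image of $G^\square\cap\Lambda^2$ is a lattice in $\tilde G$, and we let $\tilde X$ be the quotient. The functions
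$$
\tilde f_i(g,g')=\overline{f_i(g\Lambda)}\,f_i(\epsilon_i(t)g'\Lambda)
$$
are defined on $\tilde X$, and $\|\tilde f_i\|_{C^j}\ll\|f_i\|_{C^j}^2$. The integral in \eqref{eq:vdc} is the integral of $\bigotimes\tilde f_i$ against the Haar measure of the rational subgroup
$$
H_t=\{(h,\lambda(t)h\lambda(t)^{-1}):h\in H\}\subset\tilde G^n .
$$
The horizontal characters of $\tilde X$ are the forms $(x,x+y)\mapsto a(x)+b(y)$, where $x\in\g$, $y\in\g_2$, $a\in\hat T_1$ and $b\in\hat T_2$. A tuple $(a_i,b_i)_{i\in I}$ annihilates $H_t$ exactly when
\begin{equation}\label{eq:ab}
\sum_{i\in I}\Big(a_i(x_i)+b_i\big([\log\lambda_i(t),x_i]\big)\Big)=0\qquad\text{for all }x\in\h.
\end{equation}

We claim that either the proposition holds, or for every $t\in\mathcal T$ equation \eqref{eq:ab} has a solution such that
\begin{equation}\label{eq:good}
\prod_{i\in I}\br{(a_i,b_i)}\ll\delta^{-C_1},\qquad|\{i:b_i\ne0\}|\ge c_1|I|.
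\end{equation}
Here $c_1,C_1>0$ depend only on $X$ and $k$. Note that $\tilde f_i$ is invariant under $\tilde G_{k-1}$ for $i\notin I$. For $i\in I$ it transforms by $m_i$ under $\{e\}\times G_k$, whose image lies in $\tilde G_{k-1}$.

If $k=2$, then $\tilde X$ is a torus and $\tilde f_i$ is constant for $i\notin I$. For $i\in I$ all characters occurring in $\tilde f_i$ have $b_i=m_i$. If $r$ is large enough, the Fourier terms of $\bigotimes\tilde f_i$ with $\prod\br{(a_i,b_i)}>R$ have total size $O(R^{-1})$. So \eqref{eq:vdc} gives \eqref{eq:good} with $C_1=2$ and $c_1=1$.

If $k\ge3$, expand the $\tilde f_i$ with $i\in I$ in characters of $\tilde G_{k-1}$. All the characters which occur are nonzero. By \eqref{eq:vert} and induction, \eqref{eq:ab} has $p\ge c_2|I|$ independent solutions of norm at most $B$, where $1\le B\ll\delta^{-C_2/|I|}$. Let $J$ be the set of $i$ such that $b_i\ne0$ in at least one of them.

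If $|J|\ge p/2D$, a combination of these solutions with bounded integer coefficients has $b_i\ne0$ for all $i\in J$, and \eqref{eq:good} holds. Otherwise their $b$-parts span a space of dimension less than $p/2$. Then the integer combinations with $b=0$ form a sublattice of $\Z^p$ of rank greater than $p/2$ and covolume $O(B^{p/2})$. At least half of its successive minima are $O(B^2)$. This gives at least $p/4$ independent solutions with $b=0$ and norm $O(B^3)$, so the proposition holds. The claim is proved.

There are $O(\delta^{-C_1(D+1)})$ tuples satisfying \eqref{eq:good}. So a single one solves \eqref{eq:ab} for a set of $t$ of upper density $\gg\delta^{C_3}$, with $C_3=2+C_1(D+1)$. It remains to apply Lemma \ref{l:iso} to the forms $\omega_i(x,y)=b_i([x,y])$ on $\g/\g_2$ and to the projection $E$ of $\h$ to $(\g/\g_2)^I$.
\end{proof}

\subsection{Correlations of many functions}\label{sec:many}
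If $G$ is not abelian, let $A$ be the last nontrivial term of its lower central series. If $G$ is abelian, let $A$ be a minimal nontrivial $\alpha$-invariant rational subgroup. In both cases $A$ is central, and the induced action on $G/A\Lambda$ again consists of ergodic elements. Write
$$
\mathcal C=\int_X\prod_{i=0}^sf_i(\alpha(z_i)x)\,d\mu(x).
$$

\begin{lemma}\label{l:top}
There are $c,r>0$, depending only on $\alpha$, with the following property. Suppose that each $f_i$ transforms under $A$ by a character $m_i$, that $I=\{i:m_i\ne0\}$ is nonempty, and that $\|z_i-z_j\|\ge\Delta$ for distinct $i,j\in I$. Then
$$
\mathcal C\ll\exp(-c|I|^{1/l}\Delta)\prod_i\|f_i\|_{C^r}.
$$
\end{lemma}

\begin{proof}
Normalise the functions so that $\|f_i\|_{C^r}=1$, and assume that $\delta=|\mathcal C|>0$.

Let $G$ be nonabelian. Proposition \ref{p:prod} gives a relation supported in $I$ with $\max\br{a_i}\le B\ll\delta^{-C/|I|}$. By Proposition \ref{p:Z} and Lemma \ref{l:diam}, $B^{|I'|}\gg\exp(c|I'|^{1/l}\Delta)$ for some nonempty $I'\subset I$. As $|I'|^{1/l-1}\ge|I|^{1/l-1}$, we get $\delta^{-C}\gg B^{|I|}\gg\exp(c|I|^{1/l}\Delta)$.

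Let $G$ be abelian. The characters of $A/(A\cap\Lambda)$ form a lattice in a number field $\K$. Since $\mathcal C\ne0$, we have $\sum_{i\in I}m_iu(z_i)=0$. Split this sum into minimal vanishing subsums, and apply Lemmas \ref{l:field}(ii) and \ref{l:diam} to each of them. By the subadditivity of $x^{1/l}$ we obtain $\prod\br{m_i}\gg\exp(c|I|^{1/l}\Delta)$. Finally, $\|f_i\|_\infty\ll\br{m_i}^{-1}\|f_i\|_{C^1}$.
\end{proof}

\begin{proposition}\label{p:many}
There is $r=r(\alpha)\ge1$ such that for every $R>0$ there is $n_0=n_0(\alpha,R)$ with the following property. If at least $n_0$ of the smooth functions $f_0,\ldots,f_s$ have integral zero and $\Delta(\bz)\ge\Delta>0$, then
$$
\mathcal C\ll e^{-R\Delta}\prod_i\|f_i\|_{C^r}.
$$
\end{proposition}

\begin{proof}
We use induction on $\dim X$, the case of a point being trivial. Let $r_0$ be an integer which serves both in Lemma \ref{l:top} and in the present proposition for $G/A\Lambda$. Put $r=r_0+D+1$. Expand the $f_i$ in characters of $A$. All components of a function of integral zero have integral zero. So, as in \eqref{eq:vert}, it suffices to prove the bound with $r_0$ in place of $r$ when each $f_i$ transforms by a character $m_i$.

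Let $I$ and $c$ be as in Lemma \ref{l:top}, and choose $n_1$ with $cn_1^{1/l}\ge R$. If $|I|\ge n_1$, that lemma suffices. Suppose that $|I|<n_1$. Take $C_0$ with
$$
\|f\circ\alpha(z)\|_{C^{r_0}}\ll e^{C_0\|z\|}\|f\|_{C^{r_0}},
$$
and choose $B\ge1$ with $cB\ge C_0n_1^2+R$.

For $p=0,\ldots,n_1$ consider the graph on $I$ in which $i$ and $j$ are joined when $\|z_i-z_j\|\le B^p\Delta$. For some $p<n_1$ the graphs for $p$ and $p+1$ have the same components. Put $\Delta'=B^p\Delta$. Then the components have diameter at most $n_1\Delta'$, and their mutual distances exceed $B\Delta'$. In each component $J$ choose an index $j$, and replace the functions $f_i$, $i\in J$, by the single function
$$
\prod_{i\in J}f_i\circ\alpha(z_i-z_j),
$$
placed at $z_j$. This does not change $\mathcal C$, and it increases the product of the norms by a factor $O(e^{C_0n_1^2\Delta'})$. Each new function transforms under $A$ by a character.

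If one of these characters is nontrivial, Lemma \ref{l:top} gains a factor $e^{-cB\Delta'}$, which is enough by the choice of $B$. Otherwise all the functions are defined on $G/A\Lambda$, and at least $n_0-n_1$ of them have integral zero. We then apply the inductive hypothesis with $R+C_0n_1^2B^{n_1}$ in place of $R$. This is possible once $n_0$ is large enough.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}\label{sec:proof-main}
The lower bound is contained in Theorem \ref{th:all}. Let $C$ be the constant of Lemma \ref{l:diam}. Take $r$ and $n_0\ge 2$ from Proposition \ref{p:many} with $R=2rC$, and put
$$
\theta_0=\min_{1\le s<n_0}\theta(k,s),
$$
where $k$ is the step of $G$. Let $\theta\le\theta_0$ and $\|f_i\|_{C^\theta}\le1$. We may assume that $\Delta=\Delta(\bz)>0$. Subtracting the means, we write \eqref{eq:D} as a sum, with bounded coefficients, of correlations $\mathcal C_I$ of functions of integral zero. Here $I$ runs over the subsets of $\{0,\ldots,s\}$ with $|I|\ge2$.

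Suppose that $|I|\le n_0$. The index of a subtuple is at least $Z(\bz)$. So Theorem \ref{th:torus} and Proposition \ref{p:Z} give $\mathcal C_I\ll e^{-(1-\eps)\theta\Phi(\bz)}$.

Suppose that $|I|>n_0$. By Proposition \ref{p:many}, each term of the expansion \eqref{eq:LP} contributes
$$
O\big(P^{-\theta}\min(1,(Pe^{-2C\Delta})^r)\big).
$$
By \eqref{eq:sum} and Lemma \ref{l:diam}, $\mathcal C_I\ll e^{-2\theta C\Delta}(1+\Delta)^{s+1}\ll e^{-\theta\Phi(\bz)}$. \qed

\section{Optimal exponents}

It remains to prove Corollary \ref{cor}. The function $\Phi$ extends to real tuples, and it is continuous and homogeneous of degree one. So $\kappa_s$ may be computed over $(\R^l)^{s+1}$. The upper bound in \eqref{eq:main} gives $\eta_s(\theta)\ge\theta\kappa_s$. The lower bound, applied to the multiples of a fixed tuple, gives the opposite inequality.

Appending a distant point to a tuple shows that $\kappa_{s+1}\le\kappa_s$. By Lemma \ref{l:diam}, $\Phi_{\cO,I}(\bz)>\kappa_1\Delta(\bz)$ whenever $|I|$ exceeds a fixed bound. Hence the sequence is eventually constant.

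Write $\ell_i(\chi)=\log|\chi(z_i)|$. For $I=\{i,j\}$, condition \eqref{eq:adm} reads $t_i+t_j\ge\avg_\chi|\ell_i-\ell_j+t_i-t_j|$. The right side is at least $|t_i-t_j|$, so the constraint $t_i,t_j\ge0$ is automatic. Therefore
\begin{equation}\label{eq:pair}
\Phi_{\cO,\{i,j\}}(\bz)=\min_{t\in\R}\ \avg_{\chi\in\cO}\big|\log|\chi(z_i-z_j)|-t\big|.
\end{equation}

Now let $(t_i)_{i\in I}$ be admissible, with $|I|=n\le s+1$ and $\sum t_i=S$. Put $y_i=t_i+\ell_i$ and $y=\max_iy_i$. Then $\avg y\le S$, so $\sum_i\avg(y-y_i)\le(n-1)S$. Since $|y_i-y_j|\le(y-y_i)+(y-y_j)$, some pair $i\ne j$ satisfies
$$
\avg|y_i-y_j|\le\frac{2(n-1)}n\,S\le\frac{2s}{s+1}\,S.
$$
By \eqref{eq:pair} the left side is at least $\kappa_1\Delta(\bz)$. This proves \eqref{eq:kappa}.

Let $l=1$ and $h=\avg_{\chi\in\cO}\log^+|\chi(1)|$. Suppose that $|I|\ge3$, and let $i,j\in I$ be a closest pair. By \eqref{eq:plus} and \eqref{eq:pair},
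$$
\Phi_{\cO,I}\ge2h|z_i-z_j|\ge\Phi_{\cO,\{i,j\}}.
$$
So $\kappa_s=\kappa_1$.

Finally, let $\K$ be a totally real field of degree $s+1$. Let $\Z^s$ be a torsion-free subgroup of finite index in its unit group, acting on the quotient of $\K\otimes\R$ by the ring of integers. Every nontrivial element is ergodic, and there is a single Galois orbit. The logarithmic embedding identifies $\R^s$ with the hyperplane of vectors in $\R^{s+1}$ whose coordinates sum to zero. We use the norm $\|z\|=\Phi(0,z)$ given by \eqref{eq:pair}, so that $\kappa_1=1$. With $e_0,\ldots,e_s$ the standard basis, take
$$
z_i=\frac1{s+1}(1,\ldots,1)-e_i,\qquad i=0,\ldots,s.
$$
Then $\|z_i-z_j\|=2/(s+1)$ for $i\ne j$. The choice $t_i=1/(s(s+1))$ for all $i$ is admissible, so $\Phi(\bz)\le1/s$. Hence $\kappa_s\le(s+1)/2s$, and equality holds by \eqref{eq:kappa}. \qed

\begin{thebibliography}{99}

\bibitem{AGH} L.~Auslander, L.~Green and F.~Hahn, \emph{Flows on homogeneous spaces}, Ann. of Math. Studies 53, Princeton University Press, 1963.

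\bibitem{BV} T.~B\'enard and P.~P.~Varj\'u, Exponential multiple mixing for commuting automorphisms of a nilmanifold, \emph{Ergodic Theory Dynam. Systems} 44 (2024), 1729--1740.

\bibitem{BEG} M.~Bj\"orklund, M.~Einsiedler and A.~Gorodnik, Quantitative multiple mixing, \emph{J. Eur. Math. Soc.} 22 (2020), 1475--1529.

\bibitem{BK} O.~Butterley and M.~Kim, Anisotropic spaces and nil-automorphisms, arXiv:2308.06630.

\bibitem{Eve} J.-H.~Evertse, On sums of $S$-units and linear recurrences, \emph{Compositio Math.} 53 (1984), 225--244.

\bibitem{EG} J.-H.~Evertse and K.~Gy\H{o}ry, \emph{Unit equations in Diophantine number theory}, Cambridge University Press, 2015.

\bibitem{Forni} G.~Forni, Ruelle resonances from cohomological equations, arXiv:2007.03116.

\bibitem{GS} A.~Gorodnik and R.~Spatzier, Mixing properties of commuting nilmanifold automorphisms, \emph{Acta Math.} 215 (2015), 127--159.

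\bibitem{GT} B.~Green and T.~Tao, The quantitative behaviour of polynomial orbits on nilmanifolds, \emph{Ann. of Math.} 175 (2012), 465--540.

\bibitem{Led} F.~Ledrappier, Un champ markovien peut \^etre d'entropie nulle et m\'elangeant, \emph{C. R. Acad. Sci. Paris S\'er. A-B} 287 (1978), A561--A563.

\bibitem{Leng} J.~Leng, Efficient equidistribution of nilsequences, arXiv:2312.10772.

\bibitem{RS} F.~Ricci and E.~M.~Stein, Harmonic analysis on nilpotent groups and singular integrals II, \emph{J. Funct. Anal.} 78 (1988), 56--84.

\bibitem{SW} K.~Schmidt and T.~Ward, Mixing automorphisms of compact groups and a theorem of Schlickewei, \emph{Invent. Math.} 111 (1993), 69--76.

\bibitem{Wang} Z.~J.~Wang, Multiple fractional cohomological equations and quantitative mixing on nilmanifolds, arXiv:2506.08392.

\end{thebibliography}

\end{document}
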